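\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dd}{\mathbf{d}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}

\title{A short solution of the local lifting problem for $(\Z/2\Z)^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over an algebraically closed field $k$ of characteristic $2$, Pagot proved that every $(\Z/2\Z)^2$-action on $k[[z]]$ lifts to characteristic zero, and that a $(\Z/2\Z)^3$-action lifts exactly when its smallest conductor is divisible by $4$. We give a short, self-contained proof. The number of branch points needed to lift a system of Artin--Schreier equations is subadditive in the conductors, and this reduces the theorem to one identity between polynomials of degree four. We also show that the divisibility conditions no longer suffice for $(\Z/2\Z)^n$ with $n\geq4$.
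\end{abstract}

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic $2$ and $W(k)$ is its ring of Witt vectors. The letter $R$ stands for a discrete valuation ring which is a finite extension of $W(k)$, and $\pi$ for a uniformizer of $R$.

Consider a group $G\simeq(\Z/2\Z)^n$ of $k$-automorphisms of $k[[z]]$, with ring of invariants $k[[t]]$. We say that the action \emph{lifts} if, for some $R$, it is the reduction of an action of $G$ on $R[[Z]]$ by $R$-automorphisms. The extension $k((z))/k((t))$ is generated by $n$ quadratic extensions. When these are chosen with the smallest possible conductors $m_1+1\leq\dots\leq m_n+1$, the conductors form the \emph{type} of the action (Definition~\ref{def:type}).

An action can lift only if $2^{n-i}$ divides $m_i+1$ for all $i$. This obstruction goes back to Green--Matignon \cite{GM} and Bertin \cite{Ber}. For $n=2$ and $n=3$ there is no other one, by the following theorem of Pagot \cite[Theorem 1]{Pag}, whose first part is already in his thesis \cite{PagT}.

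\begin{theorem}\label{thm}
Let $G\simeq(\Z/2\Z)^n$ be a group of $k$-automorphisms of $k[[z]]$.
\begin{enumerate}[a.]
\item If $n=2$, the action lifts.
\item If $n=3$ and the action has type $(m_1+1,m_2+1,m_3+1)$, then it lifts if and only if $4$ divides $m_1+1$.
\end{enumerate}
\end{theorem}

The proof in \cite{Pag} produces equations of a lift for each action. It selects a metric tree for the branch points, builds covers with that geometry through congruences modulo $4$, solves a nonlinear system with control of valuations so that the covers share enough branch points, and concludes with a criterion of Yang \cite{Yang}.

We use instead the fact that liftability with a given number of branch points is a Zariski closed condition. This allows us to merge branch points in characteristic $2$, so that only the conductors $2$ and $4$ have to be considered. For these it is enough to lift a dense set of equations, so there is no system to solve. No trees or valuation estimates are needed, and equal conductors need no separate treatment. We assume only standard commutative algebra and ramification theory. Unlike Pagot's construction, the argument does not exhibit $R$ or the branch locus of the lift.

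Several ingredients are borrowed. The strategy of splitting a branch point in positive characteristic, lifting, and specializing back is due to Pop \cite{Pop}, and our splitting resembles the one used by Obus for $A_4$ \cite{Ob}. Proposition~\ref{prop:crit} is a case of Kato's different criterion (see \cite[I, 3.4]{GM}), which we reprove. Partial fractions, and the grouping of branch points in packets of seven, three and two, appear in \cite{Pag}. The quartics of Section~5 are a variant of those of Matignon \cite{Mat}, and the idea of moving their unshared roots is taken from \cite[\S5.7]{Pag}.

\section{The local lifting problem and earlier work}

By a local-global principle \cite{Ga,GM,BM}, a Galois cover of smooth projective curves in characteristic $p$ lifts to characteristic zero if and only if the actions of its inertia groups on the completed local rings do. A group all of whose local actions lift is called a local Oort group. Cyclic groups are local Oort groups by Obus--Wewers \cite{OW} and Pop \cite{Pop}. Theorem~\ref{thm}.a says that the Klein four-group is one for $p=2$, and it is an input to the proof of the same statement for $A_4$ \cite{Ob}.

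Other elementary abelian $p$-groups of rank at least two have actions that do not lift, and the question is to decide which ones do. Matignon \cite{Mat} showed that some action of $(\Z/p\Z)^n$ always lifts. Yang \cite{Yang}, extending \cite{GM}, characterized lifts by the intersections of the branch loci of their cyclic subcovers, and lifted families of $(\Z/2\Z)^3$-actions of type $(4,4,2r)$. We shall only need to bound the total number of branch points.

\section{Tools for the proof}

Let $\Omega$ be an algebraic closure of $\Frac W(k)$ and let $\OO$ be the integral closure of $W(k)$ in $\Omega$. It is the union of the rings $R\subset\Omega$, and its residue field is $k$. The variable $T$ always reduces to $t$.

\subsection{Conductors and discriminants}

By Artin--Schreier theory, the quadratic subextensions of $k((z))/k((t))$ are given by the equations $w^2+w=f$, where $f$ runs over the nonzero elements of an $n$-dimensional $\F_2$-subspace $\mathcal F$ of $t^{-1}k[t^{-2}]$. If $f$ has degree $m$ in $t^{-1}$, its conductor is the even integer $m+1$.

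\begin{definition}[\cite{Yang}]\label{def:type}
The \emph{type} of the action is the lexicographically smallest tuple $(m_1+1,\dots,m_n+1)$ of conductors of a basis $f_1,\dots,f_n$ of $\mathcal F$.
\end{definition}

We fix such a basis and write $d_i=m_i+1$. By minimality, $d_1\leq\dots\leq d_n$, and the $2^{i-1}$ elements of $f_i+\langle f_1,\dots,f_{i-1}\rangle$ all have conductor $d_i$. The valuation of the discriminant of an abelian extension is the sum of the conductors of its characters \cite[VI, \S3]{Se}. For $k[[z]]/k[[t]]$ it is therefore
\[
\Delta=d_1+2d_2+\dots+2^{n-1}d_n .
\]

Recall that a polynomial in $R[T]$ is \emph{distinguished} if it is monic and reduces to a power of $t$.

\begin{lemma}\label{lem:disc}
Let $A=R[[T]]$ and let $L/\Frac A$ be a Galois extension with group $(\Z/2\Z)^n$, unramified at $\pi$. Let $D$ be the product of the irreducible distinguished polynomials that ramify in $L$. Then the integral closure $B$ of $A$ in $L$ is free over $A$, and its discriminant is $D^{2^{n-1}}$ up to a unit. In particular, the discriminant of $B/\pi B$ over $k[[t]]$ has valuation $2^{n-1}\deg D$.
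\end{lemma}

\begin{proof}
The ring $B$ is finite over $A$ and normal of dimension $2$. It is thus Cohen--Macaulay, hence free over the regular local ring $A$. The ring $A$ is factorial, and its prime elements are, up to units, $\pi$ and the irreducible distinguished polynomials. At such a polynomial the residue characteristic is $0$. So inertia is tame and cyclic, of order $e\leq2$, and the exponent of the discriminant is $2^n(1-1/e)$.
\end{proof}

\begin{lemma}\label{lem:nec}
If the action lifts to $B=R[[Z]]$, then $B$ is as in Lemma~\ref{lem:disc} over a subring $A=R[[T]]$, with Galois group $G$, and $\Delta=2^{n-1}\deg D$.
\end{lemma}

\begin{proof}
The norm $\prod_{\sigma\in G}\sigma(Z)$ reduces to a uniformizer of $k[[t]]$, so a suitable power series in it is an invariant element $T$ reducing to $t$. The elements $1,Z,\dots,Z^{2^n-1}$ form a basis of $B$ over $A=R[[T]]$, since this holds modulo $\pi$. Hence $\Frac B/\Frac A$ is Galois with group $G$, and $B$ is the integral closure of $A$. The discriminant of $B$ reduces to that of $k[[z]]$, which is nonzero. So $\pi$ is unramified and Lemma~\ref{lem:disc} applies.
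\end{proof}

\subsection{A lifting criterion}

In characteristic zero, solving $W^2+W=P/Q^2$ amounts to extracting a square root of $Q^2+4P$. This motivates the next definition.

\begin{definition}\label{def:sys}
Let $\dd=(d_1,\dots,d_n)$ be any tuple of even integers $d_i\geq0$. A \emph{system of degree $\dd$} is a family of pairs of polynomials $(q_i,p_i)_{1\leq i\leq n}$, with $q_i$ monic of degree $d_i/2$ and $\deg p_i<d_i$. (If $d_i=0$, the pair is $(1,0)$.)

A system over $k$ is \emph{$N$-liftable} if it is the reduction of a system $(Q_i,P_i)$ of degree $\dd$ over $\OO$ such that the least common multiple in $\Omega[T]$ of the monic polynomials
\[
F_i=Q_i^2+4P_i\qquad(1\leq i\leq n)
\]
has degree at most $N$. We denote by $\nu(\dd)$ the least integer $N$ such that every system over $k$ of the form $(t^{d_i/2},p_i)$ is $N$-liftable.
\end{definition}

A system stands for the equations $w_i^2+w_i=p_i/q_i^2$, but we do not require these fractions to be in lowest terms, or independent, or even nonzero. The systems of degree $\dd$ are therefore the points of an affine space, whose coordinates are their coefficients.

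\begin{proposition}\label{prop:crit}
An action of type $\dd$ lifts if $\nu(\dd)\leq\Delta/2^{n-1}$.
\end{proposition}

\begin{proof}
Lift the system $(t^{d_i/2},t^{d_i}f_i)$ to $(Q_i,P_i)$ as in Definition~\ref{def:sys}, with $N=\nu(\dd)$. Choose $R$ containing all the coefficients. Let $A=R[[T]]$, let $L$ be generated over $\Frac A$ by the $\sqrt{F_i}$, and let $B$ be the integral closure of $A$ in $L$. The elements $W_i=\frac12(\sqrt{F_i}/Q_i-1)$ satisfy
\[
W_i^2+W_i=P_i/Q_i^2 .
\]
The right side lies in the discrete valuation ring $A_{(\pi)}$ and reduces to $f_i$. So the residue field of a prime of $L$ above $\pi$ contains $k((z))$, which has degree $2^n$ over $k((t))$. Since $[L:\Frac A]\leq2^n$, this prime is unique and unramified, its residue field is $k((z))$, and reduction identifies the Galois group of $L/\Frac A$ with $G$.

As $B$ is normal, the prime in question is $\pi B$. Thus $B/\pi B$ is a $k[[t]]$-subalgebra of $k[[z]]$ of some finite colength $c$, and its discriminant has valuation $\Delta+2c$. An irreducible distinguished polynomial that ramifies in $L$ divides some $F_i$, so $\deg D\leq\nu(\dd)$. Lemma~\ref{lem:disc} gives
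\[
\Delta+2c=2^{n-1}\deg D\leq\Delta .
\]
Hence $B/\pi B=k[[z]]$. Sending $Z$ to a lift of $z$ defines a map $R[[Z]]\to B$. It is an isomorphism modulo $\pi$, hence an isomorphism, both rings being $\pi$-adically complete and torsion-free.
\end{proof}

The usual normalization of Artin--Schreier equations remains available. Call a polynomial \emph{odd} if it involves only odd powers of $t$.

\begin{lemma}\label{lem:odd}
If every system $(t^{d_i/2},p_i)$ with all $p_i$ odd is $N$-liftable, then $\nu(\dd)\leq N$.
\end{lemma}

\begin{proof}
We have $Q^2+4P=(Q+2J)^2+4(P-QJ-J^2)$. So $N$-liftability is unaffected when we add $h^2+h$ to one of the fractions $p_i/q_i^2$, where $h=j/q_i$ and $\deg j<\deg q_i$. For $q_i=t^{d_i/2}$, take $h=c_\ell t^{-\ell}$ for $\ell=d_i/2,\dots,1$ in turn. Suitable constants $c_\ell\in k$ remove all the terms of even degree.
\end{proof}

\subsection{The key: liftability is a closed condition}

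\begin{lemma}\label{lem:closed}
The $N$-liftable systems form a Zariski closed subset of the space of systems of degree $\dd$ over $k$.
\end{lemma}

\begin{proof}
The $F_i$ have a nonzero common multiple of degree at most $N$ if and only if the linear map
\[
\Omega[T]_{\deg\leq N}\longrightarrow\bigoplus_i\Omega[T]/(F_i)
\]
is not injective. Because the $F_i$ are monic, the entries of its matrix in the monomial bases are polynomials over $\Z$ in the coefficients of the $Q_i$ and $P_i$. Take the polynomial ring over $W(k)$ in these coefficients, divide it by the minors of size $N+1$, and then by its $W(k)$-torsion. We obtain a flat $W(k)$-algebra $S$ of finite type, and the $N$-liftable systems are the reductions of the $\OO$-points of $\Spec S$.

It remains to see that every $k$-point of $\Spec S$ is such a reduction. This is a standard consequence of flatness, and we recall the argument. Let $\hat S$ be the completed local ring at the point, and let $s_1,\dots,s_r\in\hat S$ lift a system of parameters of $\hat S/2\hat S$. Since $2$ is not a zero divisor, $\dim\hat S=r+1$. So $\hat S/(s_1,\dots,s_r)$ has dimension at least $1$. It is finite over $W(k)$, being complete and of finite length modulo $2$. It therefore has a quotient which is a domain of characteristic zero, finite over $W(k)$. An embedding of this domain in $\OO$ over $W(k)$ gives the required point.
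\end{proof}

\begin{proposition}\label{prop:add}
We have $\nu(\dd+\dd')\leq\nu(\dd)+\nu(\dd')$.
\end{proposition}

\begin{proof}
Put $N=\nu(\dd)+\nu(\dd')$ and fix $g_i\in k[t]$ with $\deg g_i<d_i+d_i'$. For $\xi\in k^*$, partial fractions give
\[
g_i=p_i\cdot(t-\xi)^{d_i'}+p_i'\cdot t^{d_i},\qquad\deg p_i<d_i,\quad\deg p_i'<d_i' .
\]
The system $(t^{d_i/2},p_i)$ is $\nu(\dd)$-liftable. The system $((t-\xi)^{d_i'/2},p_i')$ is $\nu(\dd')$-liftable, because a translation of $t$ lifts to a translation of $T$. Choose corresponding lifts and multiply them:
\[
(Q_i^2+4P_i)(Q_i'^2+4P_i')=(Q_iQ_i')^2+4\,(P_iQ_i'^2+P_i'Q_i^2+4P_iP_i').
\]
These $n$ polynomials all divide the product of the two least common multiples, and the last bracket reduces to $g_i$. Hence the system
\[
\bigl(t^{d_i/2}(t-\xi)^{d_i'/2},\,g_i\bigr)_{1\leq i\leq n}
\]
is $N$-liftable for every $\xi\neq0$. Its coefficients are polynomials in $\xi$, so by Lemma~\ref{lem:closed} it is $N$-liftable for $\xi=0$ as well.
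\end{proof}

\section{The case $G=(\Z/2\Z)^2$}

\subsection{Conductor two}

\begin{lemma}\label{lem:two}
If $s$ entries of $\dd$ are equal to $2$ and the others are zero, then $\nu(\dd)\leq s+1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:odd} we may assume that the pairs with $d_i=2$ are $(t,y_it)$, with $y_i\in k$. Lift them to $(T,Y_iT)$. The $s$ polynomials $F_i=T(T+4Y_i)$ share the factor $T$.
\end{proof}

\subsection{End of the proof of Theorem 1.a}

The conductors are even, and
\[
(d_1,d_2)=\frac{d_1}{2}\,(2,2)+\frac{d_2-d_1}{2}\,(0,2).
\]
Proposition~\ref{prop:add} and Lemma~\ref{lem:two} give
\[
\nu(d_1,d_2)\leq3\cdot\frac{d_1}{2}+2\cdot\frac{d_2-d_1}{2}=\frac{d_1+2d_2}{2}=\frac{\Delta}{2}.
\]
The action lifts by Proposition~\ref{prop:crit}.\qed

\section{The case $G=(\Z/2\Z)^3$}

\subsection{Conductor four}

If $e_1,e_2,e_3$ are the elementary symmetric functions of $a,b,c$, the classical root-squaring identity reads
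\begin{equation}\label{eq:quartic}
T(T-a^2)(T-b^2)(T-c^2)=(T^2+e_2T)^2-T(e_1T+e_3)^2 .
\end{equation}
Indeed, both sides equal $T^4-(e_1^2-2e_2)T^3+(e_2^2-2e_1e_3)T^2-e_3^2T$. The case $e_1=0$ is, up to the sign of $T$, the identity of Matignon used in \cite[Lemma 5]{Pag}.

\begin{lemma}\label{lem:four}
We have $\nu(4,4,4)\leq7$.
\end{lemma}

\begin{proof}
Take any $x_1,x_2,x_3,y_1,y_2,y_3\in k$, with lifts $X_i,Y_i\in\OO$, and let $\lambda\in\OO$ satisfy $\lambda^3=2$. For $\{i,j,\ell\}=\{1,2,3\}$, put $C_i=\lambda^2Y_i-X_j-X_\ell$ and
\[
F_i=T\,(T-\lambda^2X_j^2)(T-\lambda^2X_\ell^2)(T-\lambda^2C_i^2).
\]
The three $F_i$ divide $T\prod_{i=1}^3(T-\lambda^2X_i^2)(T-\lambda^2C_i^2)$, which has degree $7$.

Apply \eqref{eq:quartic} to $(a,b,c)=(\lambda X_j,\lambda X_\ell,\lambda C_i)$. Here $e_1=2Y_i$, $e_2\in\lambda^2\OO$ and $e_3=2X_jX_\ell C_i$. So $F_i=Q_i^2+4P_i$ with
\[
Q_i=T^2+e_2T,\qquad P_i=-T\,(Y_iT+X_jX_\ell C_i)^2 .
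\]
Reducing, we find that the system
\begin{equation}\label{eq:family}
(t^2,\;y_i^2t^3+u_i^2t)_{1\leq i\leq3},\qquad\text{where }u_i=x_jx_\ell(x_j+x_\ell),
\end{equation}
is $7$-liftable.

As polynomials in $x_1,x_2,x_3$, the $u_i$ have lexicographic leading monomials $x_2^2x_3$, $x_1^2x_3$ and $x_1^2x_2$. The exponent vectors $(0,2,1)$, $(2,0,1)$, $(2,1,0)$ are linearly independent over $\Q$. So distinct monomials in $u_1,u_2,u_3$ have distinct leading monomials, and the $u_i$ are algebraically independent over $k$. The systems \eqref{eq:family} are therefore Zariski dense in the six-dimensional space of systems $(t^2,p_i)_{1\leq i\leq 3}$ with all $p_i$ odd. Lemmas~\ref{lem:closed} and~\ref{lem:odd} finish the proof.
\end{proof}

\subsection{End of the proof of Theorem 1.b}

If the action lifts, then $4$ divides $\Delta=d_1+2d_2+4d_3$ by Lemma~\ref{lem:nec}. Since $d_2$ is even, $4$ divides $d_1=m_1+1$.

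Conversely, suppose that $4$ divides $d_1$. The coefficients in
\[
(d_1,d_2,d_3)=\frac{d_1}{4}\,(4,4,4)+\frac{d_2-d_1}{2}\,(0,2,2)+\frac{d_3-d_2}{2}\,(0,0,2)
\]
are then nonnegative integers. By Proposition~\ref{prop:add} and Lemmas~\ref{lem:two} and~\ref{lem:four},
\[
\nu(d_1,d_2,d_3)\leq7\cdot\frac{d_1}{4}+3\cdot\frac{d_2-d_1}{2}+2\cdot\frac{d_3-d_2}{2}
=\frac{d_1+2d_2+4d_3}{4}=\frac{\Delta}{4}.
\]
The action lifts by Proposition~\ref{prop:crit}, and Theorem~\ref{thm} is proved.\qed

\section{The case $G=(\Z/2\Z)^n$}

This section is not needed for Theorem~\ref{thm}. In \cite[\S6]{Pag} it is suggested that the divisibility conditions might suffice for every $n$. A dimension count in the same setting shows that they do not.

\begin{lemma}\label{lem:conv}
If an action of type $\dd$ lifts, then its system $(t^{d_i/2},t^{d_i}f_i)$ is $N$-liftable for $N=\Delta/2^{n-1}$.
\end{lemma}

\begin{proof}
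Let $A$, $B$, $D$ be as in Lemma~\ref{lem:nec}, so that $\deg D=N$. Fix $i$, and let $H\subset G$ be the stabilizer of a root $w$ of $w^2+w=f_i$. The element $v=t^{d_i/2}w$ satisfies the Eisenstein equation $v^2+t^{d_i/2}v=t^{d_i}f_i$, so $1,v$ is a basis of $k[[z]]^H$ over $k[[t]]$. The $H$-norm of $Z$ reduces to a uniformizer of $k[[z]]^H$, so $B^H/\pi B^H=k[[z]]^H$. A lift $V\in B^H$ of $v$ thus gives a basis $1,V$ of $B^H$ over $A$, and
\[
V^2+QV=\tilde P,
\]
where $Q,\tilde P\in A$ reduce to $t^{d_i/2}$ and $t^{d_i}f_i$. By Weierstrass preparation, after multiplying $V$ by an element of $1+\pi A$, we may assume that $Q$ is a distinguished polynomial. By Lemma~\ref{lem:disc} applied to $B^H$, the discriminant $Q^2+4\tilde P$ divides $D$ in $A$.

Weierstrass division gives $\tilde P=E\cdot(Q^2+4\tilde P)+P$, with $E\in A$ and $P\in R[T]$ of degree less than $d_i$. Then $P$ also reduces to $t^{d_i}f_i$. The distinguished polynomial $Q^2+4P=(1-4E)(Q^2+4\tilde P)$ divides $D$ in $A$, hence in $R[T]$. We take $(Q_i,P_i)=(Q,P)$.
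\end{proof}

\begin{proposition}
Let $n\geq4$ and let $d$ be a positive multiple of $2^{n-1}$. Some $(\Z/2\Z)^n$-action of type $(d,\dots,d)$ does not lift.
\end{proposition}

\begin{proof}
Put $\dd=(d,\dots,d)$ and $N=(2^n-1)d/2^{n-1}$, so that $N<2d$. Suppose that all actions of type $\dd$ lift. A system $(t^{d/2},p_i)$ with all $p_i$ odd comes from such an action as soon as the coefficients of $t$ in the $p_i$ are linearly independent over $\F_2$. This is a dense condition, so Lemmas~\ref{lem:conv}, \ref{lem:closed} and~\ref{lem:odd} give $\nu(\dd)\leq N$.

Let $S$ be the ring in the proof of Lemma~\ref{lem:closed}. The special fiber of $\Spec S$ contains all the systems $(t^{d/2},p_i)$, so its dimension is at least $nd$. An $\Omega$-point of $\Spec S$ is obtained by choosing a monic polynomial of degree $N$, then the $F_i$ among its finitely many monic divisors, and then the $Q_i$. So the generic fiber has dimension at most $N+nd/2$. Since $S$ is flat and of finite type over $W(k)$, the dimension of the special fiber is at most that of the generic fiber. Hence $nd/2\leq N<2d$, which contradicts $n\geq4$.
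\end{proof}

\end{document}
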